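# Arbitrarily many revivals of thermal entanglement in the mixed three-spin XXZ Heisenberg model on a triangular cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermal entanglement of the (1/2, S) pair in the mixed-spin (1/2, S, 1/2) XXZ triangle under an inhomogeneous magnetic field. For S = 1, Han and Aydiner found numerically that this entanglement can vanish and revive once on heating. We prove that their Hamiltonian admits three disjoint entangled temperature intervals for S = 1, and at least √(2S) for every sufficiently large S. With one Ising coupling and the fields modified, there are at least 2S+1 intervals for every S. These results hold for both signs of the exchange, and the intervals are divided by separable states. Conversely, the negativity of any such triangle is positive on at most 48S intervals, so the maximal number of its revivals is of order exactly S.

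**Keywords:** thermal entanglement, negativity, separability, re-entrance

**PACC:** 03.65.Ud, 75.10.Jm

## 1 Introduction

The entanglement of a spin system in equilibrium need not decrease with temperature. We call a maximal temperature interval on which a state is entangled a *window*. Osenda and Raggio [1] gave qubit–qutrit Gibbs states with two windows, and expected many more in higher dimensions. Berry and Dowling [2] found two windows for two qubits and asked how many are possible. They proved upper bounds of 17 for two qubits and 462 for a qubit and a qutrit. They also pointed to three regions seen with a multipartite measure in a spin chain [3]. Chanda et al. [4] found double revivals in an XY chain, but none in their simulations of XXZ models.

Mixed-spin clusters are a natural setting for this question. Han and Aydiner [5] computed the negativity of the (1/2,1) pair in the (1/2,1,1/2) XXZ triangle. They found field-induced plateaus and, for antiferromagnetic exchange, one thermal revival, which they suggested might signal a quantum phase transition. Plateaus and re-entrance have since been studied in other mixed-spin trimers and tetramers [6,7]. We know of no Heisenberg cluster for which an unbounded number of windows has been established. Here we prove that the number is unbounded in the Hamiltonian of Ref. [5] as the middle spin grows. For general XXZ triangles we determine the order of growth of the number of revivals of the negativity.

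Section 2 defines the model and proves two lemmas. Section 3 proves the bounds on the number of windows, and Section 4 concludes.

## 2 Model and Method

Let $s_1,s_3$ have spin 1/2, let $s_2$ have spin $S\ge 1/2$, and put $s_4=s_1$. The general XXZ triangle is

$$H=\sum_{i=1}^3\left[J_i(s_i^xs_{i+1}^x+s_i^ys_{i+1}^y)+\gamma_is_i^zs_{i+1}^z+B_is_i^z\right].\tag{1}$$

We call the triangle *uniform* if

$$J_i=J,\qquad \gamma_i=\gamma,\qquad (B_1,B_2,B_3)=(B+b,\,B,\,B-b).\tag{2}$$

For $S=1$ this is the Hamiltonian of Ref. [5].

Put $L=2S$. We use the basis $|n_1,j,n_3\rangle$, where $s_{1,3}^z=n_{1,3}-\frac12$ and $s_2^z=j-S$ with $0\le j\le L$. Then

$$s_2^-|j\rangle=r_j|j-1\rangle,\qquad r_j^2=j(L+1-j).$$

The number $n=n_1+j+n_3$ is conserved, and each sector of fixed $n$ has dimension at most four.

With $\beta=1/T$, the pair state $\rho_{12}$ is proportional to $R=\mathrm{Tr}_3\,e^{-\beta H}$. The only entries of this real symmetric matrix that can be nonzero are

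$$d_j=\langle0,j|R|0,j\rangle,\qquad u_j=\langle1,j|R|1,j\rangle,\qquad c_j=\langle1,j-1|R|0,j\rangle\tag{3}$$

and the transposes of the $c_j$. The partial transpose splits into positive scalars and $2\times2$ blocks with diagonal $(d_{j-1},u_j)$ and off-diagonal entry $c_j$. Hence the negativity [8] satisfies

$$N_{12}>0\iff c_j^2>d_{j-1}u_j\ \text{ for some } 1\le j\le L.\tag{4}$$

Positive negativity implies entanglement, and the converse holds for $S\le1$ [9]. For larger spins, states of the form (3) can be entangled with zero negativity [10]. We therefore prove lower bounds by finding temperatures with $N_{12}>0$ that alternate with temperatures at which $\rho_{12}$ is separable. This bounds both the number of windows and the number of intervals of positive negativity.

Separability and condition (4) are unchanged by the local rescaling

$$d_j\to f_j^2d_j,\qquad u_j\to\lambda^2f_j^2u_j,\qquad c_j\to\lambda f_{j-1}f_jc_j\qquad(\lambda,f_j>0).\tag{5}$$

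The first lemma uses the standard device of averaging product states over the symmetry (compare Ref. [10]).

**Lemma 1.** *Suppose that, after rescaling, a family of states of the form (3) has limits $d_j\to1$, $|c_j|\to t_j$ and $u_j\to\bar u_j\in(0,\infty]$.*

*(a) If $\bar u_j<t_j^2$ for some $j\ge1$, then eventually $N_{12}>0$.*

*(b) The states are eventually separable if there are real functions $\alpha,v_0,\dots,v_L$ on an interval for which the following integrals are finite and satisfy*

$$\int v_j^2\le1,\qquad\int\alpha^2v_j^2\le\bar u_j\quad(0\le j\le L),\qquad C_j:=\int\alpha v_{j-1}v_j>t_j\quad(1\le j\le L).$$

*Proof.* Part (a) follows from (4). For (b), multiply all $v_j$ by a constant slightly below 1. Then eventually

$$\int v_j^2<d_j,\qquad \int\alpha^2v_j^2<u_j,\qquad C_j>|c_j|.\tag{6}$$

Consider the product vectors

$$|\chi\rangle=\big(|0\rangle+\alpha e^{i\theta}|1\rangle\big)\otimes\sum_jv_je^{ij\theta}|j\rangle .$$

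Average $|\chi\rangle\langle\chi|$ over $\theta$ and integrate over the interval. The result is a separable operator of the form (3) whose entries are the integrals in (6).

Changing the signs of the $v_j$ produces every sign pattern of the $C_j$. Convex combinations therefore produce any off-diagonal entries in $\prod_j[-C_j,C_j]$, including the $c_j$. What remains of $R$ is a positive diagonal operator, which is separable. ∎

Our examples have $J_1=J_2=J_3=J$ small, of either sign. Put

$$\varepsilon=\frac{|J|}2,\qquad T_0=\frac1{2\ln(1/\varepsilon)},\qquad T=xT_0,\tag{7}$$

and let $\varepsilon\to0$ with $S$ and $x>0$ fixed.

Up to a constant, write $H=B_0n+K+\varepsilon V$, where $K$ is diagonal and $\varepsilon V$ is the transverse exchange. The matrix $V$ has zero diagonal. Its entries have modulus $r_j$ for an exchange that moves $s_2$ between $j-1$ and $j$, and modulus 1 for an exchange between $s_1$ and $s_3$. On sector $n$,

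$$e^{-\beta H}=z^nG,\qquad z=e^{-\beta B_0},\qquad G=e^{-\beta(K+\varepsilon V)}.$$

**Lemma 2.** *Let the entries of $K$ be $K_A=e_A+T_0g_A$, with constants $e_A\ge0$ and $g_A$. Put $w_A=e^{-g_A/x}$. Call a basis state $A$ low if $e_A=0$, and high otherwise. If $A$ is low, then $G_{AA}\to w_A$. If $A$ is high, then*

$$G_{AA}=w_A\varepsilon^{2e_A/x}+\frac{\varepsilon^2}{e_A^2}\sum_{A'\ \mathrm{low}}V_{AA'}^2w_{A'}+o(\varepsilon^2),$$

$$G_{AA'}=\begin{cases}-\varepsilon V_{AA'}w_{A'}/e_A+o(\varepsilon),&A'\text{ low},\\ o(\varepsilon),&A'\ne A\text{ high}.\end{cases}$$

*Proof.* Expand $G$ in the Dyson series in $\varepsilon V$. Since $e^{-\beta\min K_A}=O(1)$, the term of order $m$ has norm $O\big((\beta\varepsilon\|V\|)^m/m!\big)$. As $\beta=O(\ln(1/\varepsilon))$, the remainders after orders zero, one and two are $o(1)$, $o(\varepsilon)$ and $o(\varepsilon^2)$.

The zeroth-order term is diagonal, with entries $w_A\varepsilon^{2e_A/x}$. The first-order entries are $-\varepsilon V_{AA'}I_0$, and the second-order diagonal entries are $\varepsilon^2\sum_{A'}V_{AA'}^2I_1$, where

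$$I_m=\int_0^\beta s^me^{-sK_A-(\beta-s)K_{A'}}\,ds .$$

For high $A$ and $m=0,1$, this integral tends to $w_{A'}/e_A^{m+1}$ if $A'$ is low, and to zero if $A'$ is high. ∎

## 3 Analytical Results

We treat the uniform triangle first and the general triangle second.

### 3.1 Thermal entanglement between spins (1/2, S) in the uniform triangle

Take $b=1$, a fixed $\gamma$ with $|\gamma|(S+\frac12)<1$, and $B=B_0=hT_0$ with $h>0$ fixed. Define

$$p_j=1+\gamma\left(j-S-\tfrac12\right),\qquad t_j=\frac{r_j}{p_j},\qquad k_j=t_j^2-t_{j+1}^2 .$$

Then $0<p_j<2$ for $0\le j\le L+1$, and $t_{L+1}=0$. After adding the constant $1+\gamma/4$, the entries of $K$ are:

| $(n_1,j,n_3)$ | $(0,j,1)$ | $(1,j,1)$ | $(0,j,0)$ | $(1,j,0)$ |
|---|---|---|---|---|
| $K$ | $0$ | $p_{j+1}$ | $2-p_j$ | $2$ |

The low states are $|0,j,1\rangle$, and $z=e^{-h/x}$ is fixed. Lemma 2 gives

$$d_j=z^{j+1}+o(1),\qquad |c_j|=\varepsilon z^{j+1}t_j+o(\varepsilon),$$

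$$u_j=z^{j+2}\left(\varepsilon^{2p_{j+1}/x}+\varepsilon^2t_{j+1}^2\right)+z^{j+1}\left(\varepsilon^{4/x}+\tfrac14\varepsilon^2\right)+o(\varepsilon^2).$$

Apply (5) with $f_j^2=z^{-j-1}$ and $\lambda^2=1/(\varepsilon^2z)$. Then $d_j\to1$, $|c_j|\to t_j$, and

$$\bar u_j=\begin{cases}t_{j+1}^2+\kappa,&x<p_{j+1},\\ \infty,&x>p_{j+1},\end{cases}\qquad\kappa=\tfrac14e^{h/x}.\tag{8}$$

If $4k_j>1$, block $j$ therefore gives $N_{12}>0$ for small $|J|$ whenever

$$\frac h{\ln(4k_j)}<x<p_{j+1}.\tag{9}$$

The upper end is set by thermal excitation of $s_1$. The lower end is set by virtual exchange between $s_1$ and $s_3$, which acts as noise once $s_3$ is traced out. We will arrange for the intervals (9) of different blocks to be disjoint.

**Theorem 1.** *Let $S=1$, $\gamma=\frac12$, $b=1$ and $B=\frac52T_0$. For all sufficiently small $J\neq0$, the uniform triangle has at least three windows.*

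*Proof.* Here $(p_1,p_2,p_3)=(\frac34,\frac54,\frac74)$, $4k_1=2048/225$ and $4k_2=128/25$. The intervals (9) are

$$\left(\frac{5}{2\ln(2048/225)},\ \frac54\right)\approx(1.13,\,1.25),\qquad\left(\frac5{2\ln(128/25)},\ \frac74\right)\approx(1.53,\,1.75).$$

Thus $N_{12}>0$ at $x=1.2$ and $x=1.6$ for small $|J|$. At $x=1$ and $x=1.4$, Eq. (8) gives $\bar u_j>t_j^2$ for both $j=1,2$. There the partial transpose is positive for small $|J|$, so the state is separable [9].

Now fix such a $J$ and let $T\to0$. Since $\varepsilon\ll B\ll1$, the ground state is unique, has $n=1$, and is close to $|0,0,1\rangle$. Its amplitudes on $|1,0,0\rangle$ and $|0,1,0\rangle$ are

$$-\frac J4+O(J^2)\qquad\text{and}\qquad-\frac{Jr_1}{2(2-p_1)}+O(J^2).$$

Its reduced state therefore has $c_1\ne0$ and $u_1=0$. By (4) and continuity, $N_{12}>0$ at all sufficiently low temperatures. This is the third window. ∎

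**Theorem 2.** *For every sufficiently large $S$, and for either sign of $J$, there is a uniform triangle with at least $\sqrt{2S}$ windows.*

*Proof.* Take $\gamma=-4/(L\ln L)$, so that $p_j$ decreases with $j$. We first choose $L$ large and then choose $J$ small. In this proof $o(\cdot)$ refers to $L\to\infty$.

*Step 1: choice of the field.* Extend $p_j$, $t_j^2$ and $k_j$ to functions of a real variable:

$$p(y)=1+\gamma\left(y-S-\tfrac12\right),\qquad F(y)=\frac{y(L+1-y)}{p(y)^2},\qquad k(y)=F(y)-F(y+1).$$

We have $p=1+o(1)$, and the $m$-th derivative of $p^{-2}$ is $o(L^{-m})$ for $m=1,2,3$. Hence, uniformly on $[0,L]$,

$$k=2y-L+o(L),\qquad k'=2+o(1),\qquad k''=o(1/L).\tag{10}$$

Put $\phi(y)=p(y+1)\ln(4k(y))$ on $[0.7L,\,0.8L]$. By (10),

$$L\phi'(y)=-4+\frac{2L}{2y-L}+o(1).$$

So $\phi'$ has a zero $y_*=(\frac34+o(1))L$. For $|y-y_*|\le\sqrt L$ we have $k=(\frac12+o(1))L$, and

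$$\phi''=2\gamma\frac{k'}k+p(y+1)\left(\frac{k''}k-\frac{k'^2}{k^2}\right)=-\frac{16+o(1)}{L^2}.$$

Let $I$ be the set of integers $j$ with $|j-y_*|\le\frac12\sqrt L+1$. It has at least $\sqrt L$ elements. Taylor's formula gives $0\le\phi(y_*)-\phi(j)\le(2+o(1))/L$ on $I$. We choose $h=\phi(y_*)-3/L>0$, so that

$$h<\phi(j)\le h+\frac3L\qquad(j\in I).\tag{11}$$

*Step 2: entangled temperatures.* For $j\in I$, the first inequality in (11) says that the interval (9) is nonempty. Choose a point $x_j$ in it with $x_j>p_{j+2}$.

*Step 3: separable temperatures.* Let $j,j+1\in I$. At $x=p_{j+2}$, Eq. (11) gives

$$k_{j+1}\,e^{-3/(Lp_{j+2})}\le\kappa<k_{j+1}.$$

Recall that $k_{j+1}=(\frac12+o(1))L$ and $k_{j+1}-k_j=2+o(1)$. By continuity we can choose $x_j'\in(p_{j+2},x_j)$ at which

$$\kappa=\left(\tfrac12+o(1)\right)L,\qquad\kappa-k_j\ge\tfrac12-o(1).\tag{12}$$

At this point $\bar u_i=t_{i+1}^2+\kappa$ for $i\le j$, and $\bar u_i=\infty$ for $i>j$.

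We apply Lemma 1(b) on the real line with $\alpha(y)=y$. Let $v_i>0$ be the square root of the Gaussian density with variance $\kappa/4$ and mean

$$\mu_i=\sqrt{t_{i+1}^2+\tfrac34\kappa}\quad(i\le j),\qquad\mu_i=\mu_j\quad(i>j).$$

Then $\int v_i^2=1$ and $\int\alpha^2v_i^2=\mu_i^2+\kappa/4\le\bar u_i$. With $D_i=\mu_{i-1}-\mu_i$, the remaining integral is

$$C_i=\tfrac12(\mu_{i-1}+\mu_i)\,e^{-D_i^2/(2\kappa)}.$$

For $i>j$ we have $C_i=\mu_j>t_{j+1}\ge t_i$, because $k_m>0$ for $m>j$.

For $1\le i\le j$ we have $\mu_{i-1}^2-\mu_i^2=k_i$, and so

$$\tfrac14(\mu_{i-1}+\mu_i)^2=t_i^2+\tfrac34\kappa-\tfrac12k_i-\tfrac14D_i^2 .$$

Using $e^{-s}\ge1-s$ and $|D_i|\le|k_i|/(t_i+t_{i+1})$, we obtain

$$4(C_i^2-t_i^2)\ \ge\ (\kappa-k_i)\left(3+\frac{k_i}\kappa\right)-\frac{k_i^2}{(t_i+t_{i+1})^2}.\tag{13}$$

The sequence $k_i$ is increasing by (10). We estimate the right side of (13) in two ranges, using (10) and (12).

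- For $L/2\le i\le j$, the first term is at least $\frac32-o(1)$. Also $|k_i|\le(\frac12+o(1))L$ and $t_i^2,t_{i+1}^2\ge(\frac3{16}-o(1))L^2$. So the subtracted term is at most $\frac13+o(1)$.
- For $1\le i<L/2$, we have $-(1+o(1))L\le k_i\le o(L)$, so the first term is at least $(\frac12-o(1))L$. Also $t_i^2,t_{i+1}^2\ge(1-o(1))L$. So the subtracted term is at most $(\frac14+o(1))L$.

Hence $C_i>t_i$ for all $i$ when $L$ is large, uniformly in $j$.

Finally, fix such an $L$. The finitely many chosen points alternate, since $x_{j+1}<p_{j+2}<x_j'<x_j$. By Lemma 1, for small $|J|$ the negativity is positive at every $x_jT_0$ and the state is separable at every $x_j'T_0$. This gives at least $|I|\ge\sqrt{2S}$ windows. ∎

To summarize, the four parameters $J,\gamma,B,b$ of Ref. [5] allow two revivals at $S=1$ and any prescribed number at large $S$.

### 3.2 Thermal entanglement between spins (1/2, S) in the general triangle

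If one Ising coupling and the fields are freed from (2), every block of the partial transpose can have its own window.

**Theorem 3.** *For every $S$, there is a nonempty open set of parameters in (1) with at least $2S+1$ windows. It contains triangles with $\gamma_1=\gamma_3$ and $J_1=J_2=J_3$ of either sign.*

*Proof.* Put $\ell=\ln(L+1)$. Take $B_0=1$ and

$$K=n_1(j+1)+n_1n_3-T_0\,n_3\,[\ell(j+1)+1].\tag{14}$$

Up to a constant, this gives (1) with $\gamma_1=\gamma_3=1$ and $\gamma_2=-\ell T_0$. The linear terms determine the three fields.

The low states are those with $n_1=0$, and $z=e^{-\beta}\to0$. In each entry (3), the term with $n_3=1$ carries an extra factor $z$. Lemma 2 therefore gives

$$d_j=z^j(1+o(1)),\qquad|c_j|=\varepsilon z^j(t_j+o(1)),\qquad t_j^2=\frac{r_j^2}{j^2}=\frac{L+1-j}j,$$

$$u_j=z^{j+1}(1+o(1))\left[\varepsilon^{2(j+1)/x}+\varepsilon^2\left(t_{j+1}^2+\frac{e^{[\ell(j+1)+1]/x}}{(j+1)^2}\right)\right].$$

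Apply (5) with $f_j^2=z^{-j}$ and $\lambda^2=1/(\varepsilon^2z)$. For $x<j+1$, the limit $\bar u_j$ is the coefficient of $\varepsilon^2$ in the square bracket. For $x>j+1$ it is infinite.

Since $t_j^2-t_{j+1}^2=(L+1)/(j(j+1))$, we have $\bar u_j<t_j^2$ when

$$\xi_j<x<j+1,\qquad\xi_j=\frac{\ell(j+1)+1}{\ell+\ln(1+1/j)},\tag{15}$$

and $\bar u_j>t_j^2$ outside the closure of this interval. The inequalities

$$j\ln(1+1/j)<1<(j+1)\ln(1+1/j)$$

give $j<\xi_j<j+1$. Thus the $L$ intervals (15) are nonempty and disjoint.

Now let $x\in(m,\xi_m)$ with $1\le m\le L$. Then $\bar u_0=\infty$, and $\bar u_j>t_j^2$ for all $j\ge1$. Choose $a>1$ with $a^2t_j^2\le\bar u_j$ for all $j\ge1$. On $(0,\infty)$ take the spin-coherent amplitudes

$$v_j(y)=\left[(L+1)\binom Lj\frac{y^j}{(1+y)^{L+2}}\right]^{1/2},\qquad\alpha(y)=\frac a{\sqrt y}.$$

Euler's beta integral gives $\int v_j^2=1$ and, for $j\ge1$,

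$$\int\alpha^2v_j^2=a^2t_j^2,\qquad C_j=at_j>t_j .$$

Restricting to $y>y_0$, with $y_0>0$ small, makes $\int\alpha^2v_0^2$ finite and preserves the required inequalities. By Lemma 1(b) the state is separable for small $|J|$. This gives $L$ windows, each with a separable temperature below it and above the preceding one.

One more window lies below all of these. Fix a small $J$ and let $\beta\to\infty$. The sector $n=0$ has energy zero. The lowest energies with $n=1$ and with $n\ge2$ are

$$E_1=1-(\ell+1)T_0+O(\varepsilon),\qquad E_2=2-(2\ell+1)T_0+O(\varepsilon).$$

Since $\varepsilon\ll T_0\ll 1$, we have $0<2E_1<E_2$.

Within its sector, $E_1$ is separated from the other levels by a gap of order $T_0$. The first-order amplitudes of its eigenvector on $|0,1,0\rangle$ and $|1,0,0\rangle$ have moduli

$$\frac{\varepsilon r_1}{(\ell+1)T_0}\qquad\text{and}\qquad\frac{\varepsilon}{1+(\ell+1)T_0}.$$

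The errors are $O(\varepsilon^2/T_0^2)=o(\varepsilon)$, so both amplitudes are nonzero. Hence $c_1\sim Ce^{-\beta E_1}$ with $C\neq0$, while $d_0\to1$ and $u_1\le2e^{-\beta E_2}$. Condition (4) therefore holds at all sufficiently low temperatures.

The $L+1$ windows are certified by the strict inequalities (4) and (6) at finitely many temperatures. These persist under small changes of all nine parameters. ∎

The next theorem shows that this linear growth is optimal for the negativity. The idea of applying the rule of signs to thermal entanglement is due to Berry and Dowling [2]. Applying it to each block separately gives a bound linear in $S$.

**Theorem 4.** *For every Hamiltonian (1), the set $\{T>0:N_{12}>0\}$ is a union of at most $48S$ intervals.*

*Proof.* We use Laguerre's rule of signs [11]. It states that a nonzero real sum $\sum_ma_me^{-\beta\omega_m}$, with $\omega_1<\omega_2<\cdots$, has at most as many real zeros as the sequence $(a_m)$ has sign changes.

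Each $c_j$ is a sum of two off-diagonal entries of $e^{-\beta H}$. Each entry is a real sum of at most four exponentials whose coefficients add up to zero. So $c_j$ has $P$ positive and $Q$ negative terms, with $P,Q\le6$ and $P+Q\le8$. The number of positive terms in $c_j^2$ is then at most

$$\binom{P+1}2+\binom{Q+1}2\le24 .$$

The coefficients of $d_{j-1}$ and $u_j$ are nonnegative. Put $\Delta_j=c_j^2-d_{j-1}u_j$. For any $\eta>0$, the sum $\Delta_j-\eta$ has at most 24 positive coefficients, and hence at most 48 real zeros.

Suppose $\{\beta>0:\Delta_j>0\}$ has at least $w$ components. Choose a point in each of $w$ components, and take $\eta$ smaller than the values of $\Delta_j$ there. Since $\Delta_j(0)<0$, the function $\Delta_j-\eta$ has at least $2w-1$ zeros. Thus $w\le24$. Taking the union over the $2S$ blocks in (4) proves the theorem. ∎

To summarize, the largest number $W(S)$ of intervals of positive negativity in an XXZ triangle satisfies

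$$2S+1\le W(S)\le48S .$$

## 4 Conclusion

The revival reported in Ref. [5] is the first case of an unbounded family. The same Hamiltonian admits at least three windows at $S=1$ and at least $\sqrt{2S}$ at large $S$. For general XXZ triangles, the maximal number of revivals of the negativity grows linearly with $S$.

In all our examples the entanglement itself disappears between the windows, and the sign of $J$ plays no role. The thresholds are not thermodynamic phase transitions, since the free energy and the entries of $\rho_{12}$ are analytic for $T>0$. They are points where a smooth curve of states crosses the boundary of the separable set.

The examples have weak transverse exchange, so their negativities are small, and we have not examined the particular parameter values plotted in Ref. [5]. Two questions remain open. One is the true growth rate for the uniform triangle, which for the negativity lies between $\sqrt S$ and $S$. The other is whether a linear upper bound still holds for $S\ge3/2$ when entangled states with zero negativity are also counted.
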